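\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm,a4wide}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\MI}{\mathcal{I}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bbeta}{\bm\beta}
\newcommand{\btheta}{\bm\theta}
\newcommand{\bmu}{\bm\mu}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
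\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}

\title{Efficient and Minimax Estimators with High Breakdown Point
for Linear Models with Proportionally Many Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regression estimator is constructed for linear models with Gaussian design in which the number of parameters $p$ and the sample size $n$ satisfy $p/n\to\kappa\in(0,1)$.
It is regression, scale and affine equivariant, it has the largest possible finite sample breakdown point, and it uses no knowledge of the error distribution.
At every error distribution its limiting loss is bounded in terms of the minimizer of a scalar potential, and this bound is shown to be optimal.
As a consequence, Huber's minimax problem for the gross error model is solved in this regime within the class of all estimators.
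The minimax variance is finite precisely when the contamination fraction is below $1-\kappa$.
It is then strictly smaller than the value found by Donoho and Montanari for the best Huber estimator, which becomes infinite much earlier.
The results concern statistical optimality; the estimator is not computable in polynomial time by any method given here.
\end{abstract}

\section{Introduction}
Linear models
\[
y_i=\bx_i^T\bbeta+e_i,\qquad i=1,\ldots,n,
\]
are often fitted to data with only a few observations for each of the $p$ unknown parameters.
When $p$ is fixed, the limits of robust estimation of $\bbeta$ are well understood.
If the error distribution is of the form $(1-\epsilon)\Phi+\epsilon H$, with $\Phi$ standard normal, the minimax asymptotic variance is $1/I_\epsilon$, where $I_\epsilon$ is the smallest Fisher information in this class, and it is attained by the M-estimator of \citet{huber1964}.
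Nothing is lost asymptotically by not knowing the error density \citep{stone1975,bickel1982}.
High efficiency can be combined with a high breakdown point by means of the MM-estimators of \citet{yohai1987}, for which \citet{lopuhaa2022} gives a unified theory.
Extensions to $p/n\to0$ can be found in \citet{smucler2016}.

The situation is different when $p/n\to\kappa\in(0,1)$, a regime already listed by \citet{huber1973}.
MM-estimators fall short of their nominal efficiency when $p/n$ is not small \citep{maronna2010}.
The limiting loss of M-estimators with a convex $\rho$-function was found by \citet{elkaroui2013} and \citet{dm2016}, and \citet{bean2013} determined the best convex $\rho$ for a known log-concave error density.
For an unknown error distribution, \citet{bellec2025} show how to select the best tuning constant for a given convex $\rho$.
For a known error distribution and a known prior on $\bbeta$, the Bayes risk is given by the replica formula proved by \citet{barbier2019}.

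Huber's minimax problem in this regime was taken up by \citet{dm2015}, who solved it \emph{within the family of Huber estimators}.
They found that the best worst-case variance is $1/(I_\epsilon-\kappa)$ if $I_\epsilon>\kappa$, and that it is infinite otherwise.
For $\kappa=1/2$ this variance breakdown occurs at $\epsilon=0.1924\ldots$.
To our knowledge, three questions have remained open.
What is the minimax variance among \emph{all} estimators, and where does it break down?
Can an estimator that does not know the error distribution do as well as one that does?
Is either property compatible with a high breakdown point?

We will answer these questions with a single estimator.
Let $I_F(t)$ be the Fisher information of $F*N(0,t)$, and let $t_+(F)$ be the largest minimizer of
\begin{equation}\label{def:Psi}
\Psi_F(t)=\int_1^t\Big(I_F(u)-\frac{\kappa}{u}\Big)\,\dd u,\qquad t>0.
\end{equation}
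The estimator has the maximal breakdown point, and its limiting squared error is at most $t_+(F)$ at every $F$, locally uniformly and without conditions on moments or densities.
Under a mild condition, knowledge of $F$ does not allow an error below the smallest minimizer of $\Psi_F$.
The minimax variance equals $\sup_F t_+(F)/\kappa$, with the supremum over the closure of the gross error neighborhood.
It is finite if and only if $\epsilon<1-\kappa$, and then Huber's estimator is never minimax.

The construction follows the plan of \citet{yohai1987} and \citet{lopuhaa2022}.
A high breakdown first stage confines the estimator to a set that cannot break down, and a second stage minimizes a bounded $\rho$-function to gain efficiency.
In \citet{lopuhaa2022}, a point of symmetry makes the target of the second stage independent of the nuisance parameter.
Our nuisance parameter is $F$ itself, and we create the symmetry by taking differences of residuals, as in \citet{croux1994}.
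The new ingredient is the set over which the second stage minimizes.
The first stage is accurate enough to let us \emph{guess} a correctly specified Bayesian model with probability $\exp(-\delta n)$, for $\delta$ as small as we like.
A small part of the sample then suffices to choose among exponentially many guesses.
The same device gives the lower bound.
That $\exp(D)$ trials make up for a Kullback--Leibler divergence $D$ is familiar from importance sampling \citep{chatterjee2018}, and sample splitting is classical in adaptive estimation \citep{bickel1982}.
The one deep result that we use is the theorem of \citet{barbier2019}, and only for responses with finitely many values.

Section~\ref{sec:model} describes the model and the function $\Psi_F$, and Section~\ref{sec:def} defines the estimator.
Existence and the breakdown point are treated in Sections~\ref{sec:existence} and~\ref{sec:bdp}.
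In Section~\ref{sec:upper} we bound the limiting loss, and in Section~\ref{sec:lower} we prove that the estimator is efficient.
Section~\ref{sec:minimax} contains the solution of the minimax problem, and Section~\ref{sec:discussion} discusses what remains to be done.

\section{Linear models with proportionally many parameters}\label{sec:model}
We observe
\begin{equation}\label{def:model}
y_i=\bx_i^T\bbeta+e_i,\qquad \bx_i\sim N(\mathbf 0,\bSigma),\quad e_i\sim F,\qquad i=1,\ldots,n,
\end{equation}
where all $\bx_i\in\R^p$ and $e_i\in\R$ are independent, and we write $\by=\bX\bbeta+\be$.
The dimension $p=p_n$ satisfies $p/n\to\kappa\in(0,1)$.
The vector $\bbeta$ and the positive definite matrix $\bSigma$ are unknown and arbitrary.
The loss of $\bb\in\R^p$ is
\[
\LL(\bb)=(\bb-\bbeta)^T\bSigma(\bb-\bbeta).
\]
The variance per coordinate in \citet{dm2015} corresponds to $\LL/\kappa$.
Since $F$ need not have moments, we study $\LL$ in probability.

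Gross errors may escape to infinity.
We therefore use the one-point compactification $\Rb=\R\cup\{\infty\}$, with $x+\infty=\infty$, and the space $\mathcal M$ of probability measures on $\Rb$.
It is compact under weak convergence, and we give it the Prokhorov metric based on the chordal distance.
For $F\in\mathcal M$ with $F(\R)>\kappa$, and with $\phi_t$ the $N(0,t)$ density, put
\[
f_t(y)=\int_\R\phi_t(y-x)\,\dd F(x),\qquad I_F(t)=\int\frac{f_t'(y)^2}{f_t(y)}\,\dd y,
\]
and define $\Psi_F$ by \eqref{def:Psi}.
Throughout, $Z$ is standard normal and $e\sim F$, and random variables are independent unless their definition says otherwise.

We write $\Ent$ for Shannon entropy and $\MI$ for mutual information.
Besides the chain rule we use two standard facts \citep[see][]{pw2025}.
Mutual information is lower semicontinuous under weak convergence of the joint law, and for any event $A$ the Kullback--Leibler divergence satisfies
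\begin{equation}\label{eq:KL}
D(P_1\|P_2)\geq P_1(A)\log\frac1{P_2(A)}-\log2.
\end{equation}
For the lower bound at a fixed distribution we need the following condition.
\begin{quote}
\begin{itemize}
\item[(F-INF)] $F$ is a distribution on $\R$ with $\MI(Z;Z+e)<\infty$.
\end{itemize}
\end{quote}
It holds if $F$ has a bounded density and $\E\log(1+|e|)<\infty$.
It also holds if $F=F_0*N(0,s)$, for any $F_0$ on $\R$ and $s>0$.

\begin{lemma}\label{lem:Psi}
Let $F\in\mathcal M$ with $F(\R)>\kappa$.
\begin{itemize}
\item[(i)] $I_F$ is continuous and $tI_F(t)\le1$.
\item[(ii)] For $0<s<t$ and $W\sim N(0,t-s)$, we have $2\MI(W;W+\sqrt sZ+e)=\int_s^tI_F(u)\,\dd u$.
\item[(iii)] If $W\sim N(0,t)$ and $Y$ is any variable with $\PP(|Y-W|\le r)\ge a$, then $2\MI(W;Y)\ge a\log(t/r^2)-2\log2$.
\item[(iv)] $\Psi_F(t)\to\infty$, as $t\to\infty$.
Under (F-INF), $J_F(t)=\MI(\sqrt tZ;\sqrt tZ+e)$ is finite, $\Psi_F(t)$ equals $2J_F(t)-\kappa\log t$ up to a constant, and $\Psi_F(t)\to\infty$, as $t\downarrow0$.
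\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $\xi_t=-\sqrt t\,(f_t'/f_t)(e+\sqrt tZ)$ if $e\in\R$, and $\xi_t=0$ otherwise.
Then $\xi_t=\E[Z\mid e+\sqrt tZ]$ and $tI_F(t)=\E\xi_t^2\le1$.
Continuity follows because $\xi_t$ is continuous in $t$ and $\E\xi_t^4\le3$.

(ii) If the restriction of $F$ to $\R$ has compact support, this is de Bruijn's identity \citep{stam1959}.
In general, let $F_r$ be the law of the variable $e_r$ that equals $e$ if $|e|\le r$ and $\infty$ otherwise.
Put $Y=W+\sqrt sZ+e$ and $Y_r=W+\sqrt sZ+e_r$.
Since $Y_r$ is a function of $Y$ and the indicator $B_r$ of $\{r<|e|<\infty\}$, we have $\MI(W;Y_r)\le\MI(W;Y)+\Ent(B_r)$.
Together with lower semicontinuity, this gives $\MI(W;Y_r)\to\MI(W;Y)$, as $r\to\infty$.
The variables $\xi_u$ corresponding to $F_r$ converge pointwise and have bounded fourth moments, so $I_{F_r}(u)\to I_F(u)$.
Now use (i) and dominated convergence.

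(iii) We may assume $t>r^2$.
Under the product of the marginal laws, $\{|Y-W|\le r\}$ has probability at most $r/\sqrt t$.
Apply \eqref{eq:KL}.

(iv) Choose $r$ with $a=\PP(|Z+e|\le r)>\kappa$.
By (ii) and (iii), $\Psi_F(t)\ge(a-\kappa)\log t-O(1)$.
By the chain rule, $J_F(t)=J_F(s)+\MI(W;W+\sqrt sZ+e)$, with $W$ as in (ii).
The remaining claims follow from this and $J_F\ge0$.
\end{proof}

Let $t_+(F)$ be the largest global minimizer of $\Psi_F$, with $t_+(F)=0$ if there is no minimizer.
Under (F-INF) there is also a smallest minimizer $t_-(F)>0$.
Every minimizer solves
\begin{equation}\label{eq:score}
tI_F(t)=\kappa,
\end{equation}
and multiplying $e$ by $s\ne0$ multiplies $t_\pm$ by $s^2$.
Equation \eqref{eq:score} is the one found by \citet{bean2013} for log-concave densities.
In general it may have several solutions, and $\Psi_F$ decides between them.

\section{Definitions}\label{sec:def}
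We first describe three building blocks and then assemble the estimator.
Let $p\ge2$ and $n\ge p+2$, let $\bX$ have rank $p$, and let $\mathcal V\subset\R^n$ be its column space.

\subsection{The first stage}
For $p<h\le n$, let $\sigma_h(\bb)$ be the $h$-th smallest of the absolute residuals $|y_i-\bx_i^T\bb|$.
Its minimizers are the least quantile of squares estimates \citep{rousseeuw1984,rl1987}.
To break ties, let $\bbeta^{(h)}$ minimize $\|\by-\bX\bb\|$ over the closed convex hull of the minimizers of $\sigma_h$.
Put $h_0=\lfloor(n+p+1)/2\rfloor$ and $\bbeta_{0,n}=\bbeta^{(h_0)}$.
Furthermore, define
\[
C_h=\frac{9n}{h-p}\,4^{n/(h-p)},\qquad S(\bb)=\min_{p<h\le n}C_h\sigma_h(\bb),\qquad s_n=\inf_{\bb}S(\bb),
\]
and
\begin{equation}\label{def:K}
K_n=\big\{\bmu\in\mathcal V:\ \|\bmu-\bX\bb\|\le\sqrt n\,S(\bb)\text{ for all }\bb\in\R^p\big\}.
\end{equation}
This set is compact and convex, possibly empty, and its diameter is at most $2\sqrt n\,s_n$.

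We use two facts about an $N\times p$ matrix of independent standard normals, with $N\ge p$.
Its norm exceeds $3\sqrt N$ with probability at most $\exp(-N/2)$.
With $d=N-p+1$, its smallest singular value satisfies
\begin{equation}\label{eq:smin}
\PP\big(\sigma_{\min}\le xd/(3\sqrt N)\big)\le x^d,\qquad x>0;
\end{equation}
see Proposition~A.3 in \citet{hmt2011}.

\begin{lemma}\label{lem:first}
For any $F$ on $\R$, with probability at least $1-2^{-n}-\exp(-n/2)$, it holds that $\LL(\bb)^{1/2}\le S(\bb)/3$ for all $\bb\in\R^p$, and that $\bX\bbeta\in K_n$.
\end{lemma}
\begin{proof}
We may take $\bSigma=\bI$ and condition on $\be$.
For an index set $A$ of size $h>p$, let $\mathbf P_A$ be an $(h-1)\times h$ matrix with orthonormal rows and $\mathbf P_A\be_A=\mathbf 0$.
Then $\mathbf P_A\bX_A$ is standard Gaussian.
By \eqref{eq:smin}, with $d=h-p$, its smallest singular value exceeds $4^{-n/d}d/(3\sqrt n)=3\sqrt n/C_h$, except with probability $4^{-n}$.
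There are at most $2^n$ sets $A$.
If $A$ indexes the $h$ smallest absolute residuals of $\bb$, we find
\[
\sqrt n\,\sigma_h(\bb)\ge\|\be_A-\bX_A(\bb-\bbeta)\|\ge\|\mathbf P_A\bX_A(\bb-\bbeta)\|\ge3\sqrt n\,\|\bb-\bbeta\|/C_h .
\]
This is the first claim. The second follows from $\|\bX\|\le3\sqrt n$.
\end{proof}

\subsection{A bounded $\rho$-function}
Let $\rho_1(r)=1-\exp(-r^2/2)$.
For $2m$ observations, define
\[
R_m(\bb)=\frac1m\sum_{i=1}^m\rho_1\big((y_{2i-1}-\bx_{2i-1}^T\bb)-(y_{2i}-\bx_{2i}^T\bb)\big).
\]
Whatever $F$ is, this criterion ranks vectors according to their loss.

\begin{lemma}\label{lem:select}
For $a,r,\bar t,\eta>0$, there is a number $g=g(a,r,\bar t,\eta)\in(0,1]$ with the following property.
Let $F([-r,r])\ge a$, and let $\bb_1,\ldots,\bb_N$ be independent of the $2m$ observations.
Outside an event of probability at most $2N\exp(-mg^2/8)$, if $\min_j\LL(\bb_j)\le\bar t$ and $\widetilde R$ is any function with $\sup|\widetilde R-R_m|<g/4$, then every minimizer $\widehat\bb$ of $\widetilde R$ over $\bb_1,\ldots,\bb_N$ satisfies
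$\LL(\widehat\bb)\le\min_j\LL(\bb_j)+\eta$.
\end{lemma}
\begin{proof}
Let $\widehat F$ be the characteristic function of $F$.
Then $\E R_m(\bb)=R_F(\LL(\bb))$, where
\[
R_F(t)=1-\int|\widehat F(\omega)|^2\exp(-t\omega^2)\,\dd\Phi(\omega)
\]
is increasing in $t$.
For an independent copy $e'$ of $e$,
\[
\int|\widehat F|^2\,\dd\Phi=\E\exp(-(e-e')^2/2)\ge a^2\exp(-2r^2)=:2\gamma.
\]
Choose $\omega_0$ such that the complement of $\{\omega_0\le|\omega|\le1/\omega_0\}$ has $\Phi$-measure at most $\gamma$.
Since $|\widehat F|\le1$, for $t\le\bar t$ we get
\[
R_F(t+\eta)-R_F(t)\ge\gamma\exp(-\bar t/\omega_0^2)\big(1-\exp(-\eta\omega_0^2)\big)=:g.
\]
By Hoeffding's inequality, $|R_m(\bb_j)-R_F(\LL(\bb_j))|\le g/4$ for all $j$, outside an event of the stated probability.
Then $R_F(\LL(\widehat\bb))<R_F(\min_j\LL(\bb_j))+g$, which proves the lemma.
\end{proof}

\subsection{An auxiliary Bayesian model}
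A \emph{quantizer} with mesh $\Delta$ and range $A$ is the map given by $Q(y)=\Delta\lfloor y/\Delta\rfloor$ for $|y|<A$, and $Q(y)=\infty$ otherwise.
It takes finitely many values.
For a distribution $G$ on $\R$ and $v>0$, the \emph{auxiliary model} $(G,Q,v)$ is
\[
\btheta\sim N(\mathbf 0,v\bI/p),\qquad\bx_i\sim N(\mathbf 0,\bI),\qquad z_i=Q(\bx_i^T\btheta+e_i),\quad e_i\sim G,
\]
in which $(\bx_i,z_i)$, $i=1,\ldots,n'$, are observed and $p/n'\to\kappa'>0$.
Its potential is the continuous function
\begin{equation}\label{def:P}
P(t)=2\Ent\big(Q(V+\sqrt tZ+e)\,\big|\,V\big)+\kappa'\Big(\frac tv-\log t\Big),\qquad0<t\le v,
\end{equation}
where $V\sim N(0,v-t)$ and $e\sim G$.
Since $t/v-\log t$ is strictly decreasing on $(0,v]$, any minimizer for a smaller value of $\kappa'$ is at most any minimizer for a larger one.
Hence the minimizer is unique for all but countably many $\kappa'$.

\begin{theoremA}[\citealp{barbier2019}, Theorem 2]
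Suppose that $P$ has a unique minimizer $t^\circ$, and let $\btheta'$ be drawn from the posterior distribution of $\btheta$.
Then $|\btheta^T\btheta'|\to v-t^\circ$, in probability.
\end{theoremA}

This is their result on the overlap for the signal $\sqrt p\,\btheta$, with prior $N(0,v)$, sampling ratio $1/\kappa'$, and no additive Gaussian noise.
Their hypotheses hold, since the prior has all moments, the design is Gaussian, and $x\mapsto Q(x+e)$ has finitely many jumps and finitely many values, which we may label by positive integers.
Their variational problem is
\[
\sup_{0\le q\le v}\ \inf_{r\ge0}\Big\{\frac{(v-q)r-\log(1+vr)}2-\frac1{\kappa'}\Ent\big(Q(V+\sqrt{v-q}\,Z+e)\,\big|\,V\big)\Big\},
\]
with $V\sim N(0,q)$.
For $t=v-q$ the infimum is attained at $r=1/t-1/v$, and equals $-P(t)/(2\kappa')$ up to a constant.

\begin{lemma}\label{lem:aux}
Suppose that $P$ has a unique minimizer $t^\circ$.
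\begin{itemize}
\item[(i)] If $\btheta_1,\ldots,\btheta_k$ are conditionally independent draws from the posterior, then
\[
\min_{\xi_1,\ldots,\xi_k=\pm1}\Big\|\btheta-\frac1k\sum_{j=1}^k\xi_j\btheta_j\Big\|^2\le t^\circ+\frac vk+o_P(1).
\]
\item[(ii)] For $t<t^\circ$, every sequence of possibly randomized estimators satisfies $\PP(\|\widehat\btheta-\btheta\|^2\le t)\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
The vectors $\btheta,\btheta_1,\ldots,\btheta_k$ are exchangeable.
Their squared norms tend to $v$, and by Theorem~A their absolute inner products tend to $q=v-t^\circ$.

(i) Let $\xi_j$ be the sign of $\btheta^T\btheta_j$.
The squared norm is then at most $v-2q+q+v/k+o_P(1)$.

(ii) Suppose that the probability is at least $\alpha>0$ along a subsequence.
By Jensen's inequality, $\|\btheta_j-\widehat\btheta\|^2\le t$ for all $j\le k$, with probability at least $\alpha^k$.
In that case $\sum_{i,j}\|\btheta_i-\btheta_j\|^2\le2k^2t$.
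But this sum is at least $2k(k-1)t^\circ-o_P(1)$, which is a contradiction for large $k$.
\end{proof}

\subsection{The second stage and the regression estimator}
For every integer level $\ell>4/(1-\kappa)$ we fix the following objects, which depend only on $\ell$ and~$\kappa$.
\begin{enumerate}
\item Let $g=g(\kappa,\ell,\ell,1/\ell)$, $\delta=g^2/(100\ell)$, $B=3\ell^24^\ell$, $v=B^2/\delta$ and $k=\lceil\ell v\rceil$.
Let $Q$ be the quantizer with mesh $1/\ell$ and range $\ell v$.
\item Let $\lambda>0$ be so small that, for every $n'$, at most $\exp(\delta n')$ strings of $n'$ values of $Q$ differ from a given one in at most $\lambda n'$ places.
\item Let $\mathcal G$ be a finite set of distributions on $\R$, such that for each $F$ on $\R$ there is a $G_F\in\mathcal G$ within distance $1/\ell$ of $F$, and a coupling of $e\sim F$ and $e'\sim G_F$ with
\begin{equation}\label{eq:coupling}
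\PP\big(Q(\sigma Z+e)\ne Q(\sigma Z+e')\big)\le\lambda/2,\qquad v/2\le\sigma^2\le2v.
\end{equation}
\item Let $\kappa'\in(\kappa+1/\ell,\kappa+2/\ell)$ be such that the potential of $(G,Q,v)$ has a unique minimizer $t_\ell(G)$, for each $G\in\mathcal G$.
\end{enumerate}
The set $\mathcal G$ exists.
Indeed, $Q$ has finitely many jumps and is constant outside a compact set, so $\PP(Q(\sigma Z+x)\ne Q(\sigma Z+x'))$ tends to zero uniformly with the chordal distance between $x$ and $x'$.
By Strassen's theorem, any sufficiently fine net of $\mathcal M$ consisting of distributions on $\R$ will do.

Put $n'=\lceil p/\kappa'\rceil$ and $m=\lfloor(n-n')/2\rfloor$.
Then $m\ge n/(3\ell)$ for large $n$.

\begin{definition}\label{def:T}
Let $\widetilde\bbeta$ be the estimator $\bbeta^{(h)}$ computed from the first $n'$ observations, with $h=\lceil(\kappa+3/\ell)n'\rceil$.
Generate $N=\lceil\exp(4\delta n)\rceil$ candidates by repeating the following steps independently.
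\begin{itemize}
\item[(a)] Draw $\bc\sim N(\widetilde\bbeta,v\bI/p)$ and put $z_i=Q(y_i-\bx_i^T\bc)$, for $i\le n'$.
\item[(b)] Draw $G$ uniformly from $\mathcal G$, and $\bz'$ uniformly from the strings that differ from $\bz$ in at most $\lambda n'$ places.
\item[(c)] Draw $\btheta_1,\ldots,\btheta_k$ independently from the posterior in the model $(G,Q,v)$, given $(\bx_i,z_i')$, $i\le n'$; take them zero if $\bz'$ has probability zero.
Draw uniform random signs $\xi_j$, and record the candidate $\bc+k^{-1}\sum_j\xi_j\btheta_j$.
\end{itemize}
Define $\bT_{n,\ell}(\bX,\by)$ as the first candidate that minimizes $R_m$, computed from the next $2m$ observations.
If $m<1$, or if the first $n'$ rows of $\bX$ have rank less than $p$, use least squares instead.
\end{definition}

We write $\bT_n=\bT_{n,\ell_n}$, for a sequence $\ell_n\to\infty$ that is specified in \eqref{def:elln} and does not depend on $F$, $\bbeta$ or $\bSigma$.
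The statistic $\bT_n$ is randomized and is meant for $\bSigma=\bI$.
We remove both defects by averaging.

Let $\bX^*$ be a standard Gaussian $n\times p$ matrix conditioned to have column space $\mathcal V$.
That is, $\bX^*=\mathbf U\mathbf O\mathbf W^{1/2}$, where $\mathbf U$ is an orthonormal basis of $\mathcal V$, the matrix $\mathbf O$ is uniform on the orthogonal group, and $\mathbf W$ is Wishart with $n$ degrees of freedom.
Let $\bM$ be the Moore--Penrose inverse of $\bX^*\bX^{*T}$, and put $\|\bw\|_{\bM}^2=\bw^T\bM\bw$, so that $\|\bX^*\bb\|_{\bM}=\|\bb\|$.
Let $\E^*$ denote expectation given the data.
By the properties of the inverse Wishart distribution, for fixed $\bw\in\mathcal V$,
\begin{equation}\label{eq:wishart}
\E^*[\bM]\bw=\frac{\bw}{n-p-1}\qquad\text{and}\qquad\|\bw\|_{\bM}^2\sim\frac{\|\bw\|^2}{\chi^2_{n-p+1}}.
\end{equation}

\begin{definition}\label{def:estimator}
If $K_n$ is empty, let $\bbeta_{1,n}=\bbeta_{0,n}$.
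If $K_n$ is a single point, let $\bX\bbeta_{1,n}$ be that point.
Otherwise, let $s^*=\xi2^Us_n$, with a random sign $\xi$ and $U$ uniform on $[0,1]$.
Let $\bmu^*$ be the point of $K_n$ that is closest in $\|\cdot\|_{\bM}$ to $s^*\bX^*\bT_n(\bX^*,\by/s^*)$, and put
\[
\overline\bmu=(n-p-1)\,\E^*[\bM\bmu^*].
\]
Define $\bbeta_{1,n}$ as the vector that minimizes $\|\bX\bb-\overline\bmu\|$ subject to $\bX\bb\in K_n$.
\end{definition}

\section{Existence}\label{sec:existence}
\begin{theorem}\label{th:existence}
The estimator $\bbeta_{1,n}$ exists, is uniquely defined, and is not randomized.
For $\bb\in\R^p$, $s\ne0$, and non-singular $\mathbf A$,
\[
\bbeta_{1,n}(\bX\mathbf A,s\by+\bX\bb)=\mathbf A^{-1}\big(s\bbeta_{1,n}(\bX,\by)+\bb\big).
\]
\end{theorem}
\begin{proof}
The function $\sigma_h$ is the minimum of finitely many functions $\max_{i\in A}|y_i-\bx_i^T\bb|$, each of which attains its infimum.
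Hence $\bbeta^{(h)}$ exists, and it is unique and equivariant.
If $K_n$ has more than one point, then $s_n>0$.
The projections on the compact convex set $K_n$ are unique, and $\E^*[\bM\bmu^*]$ exists because $K_n$ is bounded.

The fit $\bX\bbeta_{1,n}$ depends on $\bX$ only through $\mathcal V$, which gives affine equivariance.
Multiplying $\by$ by $s$ multiplies $K_n$ by $s$, and multiplies $s^*$ by $s$ in distribution, which gives scale equivariance.
Adding $\bX\bb$ to $\by$ shifts $\widetilde\bbeta$, $\bc$ and all candidates in Definition~\ref{def:T} by $\bb$, so $\bT_n$ is regression equivariant.
Therefore $K_n$ and $\bmu^*$ are shifted by $\bX\bb$, and by \eqref{eq:wishart} so is $\overline\bmu$.
\end{proof}
In particular, the distribution of $\LL(\bbeta_{1,n})$ does not depend on $\bbeta$ or $\bSigma$.

\section{Global robustness: breakdown point}\label{sec:bdp}
The finite sample breakdown point $\epsilon_n^*$ \citep{dh1983} is the smallest fraction of the pairs $(y_i,\bx_i)$ that must be replaced to make the estimator unbounded.
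Leverage points are allowed, and model \eqref{def:model} plays no role here.

\begin{theorem}\label{th:bdp}
If any $p$ rows of $\bX$ are linearly independent, then
\[
\epsilon_n^*(\bbeta_{1,n})=\frac{\lfloor(n-p)/2\rfloor+1}{n}.
\]
\end{theorem}
\begin{proof}
No regression equivariant estimator has a larger breakdown point \citep[Chapter~3, Theorem~4]{rl1987}.
Replace at most $m_0=\lfloor(n-p)/2\rfloor$ points, and let $Y$ be the largest $|y_i|$ in the original sample.
Since $n-m_0=h_0$, the corrupted sample has $\sigma_{h_0}(\mathbf 0)\le Y$.
Since $h_0-m_0\ge p$, any minimizer $\bb$ of $\sigma_{h_0}$ satisfies $|\bx_i^T\bb|\le2Y$ at $p$ original points.
Hence all minimizers, and $\bbeta_{0,n}$, lie in a ball that depends only on the original sample.
If $K_n$ is not empty, then \eqref{def:K} gives $\|\bX'(\bbeta_{1,n}-\bb)\|\le\sqrt n\,C_{h_0}Y$, for the corrupted design $\bX'$.
As $\bX'$ contains $p$ original rows, $\bbeta_{1,n}$ is bounded as well.
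\end{proof}
As in Theorem~5 of \citet{lopuhaa2022}, the proof uses only that the second stage stays in a set determined by the first.
Nothing about the way in which it gains efficiency is needed.

\section{Asymptotic loss}\label{sec:upper}
We start with a fixed level $\ell$.
Let $\mathcal F_\ell$ be the class of distributions on $\R$ with $F([-\ell,\ell])\ge\kappa+4/\ell$ and $t_\ell(G_F)\le\ell-1$.

\begin{proposition}\label{prop:level}
Let $\bSigma=\bI$. For fixed $\ell$, as $n\to\infty$,
\[
\pi_{n,\ell}:=\sup_{F\in\mathcal F_\ell}\PP\big(\LL(\bT_{n,\ell})>t_\ell(G_F)+3/\ell\big)\to0.
\]
\end{proposition}
\begin{proof}
All limits below are uniform in $F\in\mathcal F_\ell$.
Write $t^\circ=t_\ell(G_F)$, and call a candidate \emph{accurate} if its loss is at most $t^\circ+2/\ell$.

With probability tending to one, at least $h$ of the first $n'$ errors lie in $[-\ell,\ell]$, so that $\min\sigma_h\le\ell$.
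Since $h-p\ge n'/\ell$, Lemma~\ref{lem:first} applied to these observations shows that all minimizers of $\sigma_h$ are within distance $3\ell^24^\ell$ of $\bbeta$.
Hence
\begin{equation}\label{eq:pilot}
\PP(\|\widetilde\bbeta-\bbeta\|\le B)\to1.
\end{equation}

Given the first $n'$ observations, call a center $\bc$ \emph{good} if one of the strings $\bz'$ allowed in step~(b) has the following property.
With probability at least $1/2$, the $k$ posterior draws based on $G_F$ and $\bz'$ yield an accurate candidate for some choice of signs.

Suppose for the moment that $\bc\sim N(\bbeta,v\bI/p)$, independently of the data, and put $\btheta=\bbeta-\bc$.
Then $z_i=Q(\bx_i^T\btheta+e_i)$.
Couple each $e_i$ with $e_i'\sim G_F$ as in \eqref{eq:coupling}, and let $z_i'=Q(\bx_i^T\btheta+e_i')$.
Given $\btheta$, the events $\{z_i\ne z_i'\}$ are independent, and $\|\btheta\|^2\to v$.
Hence, with probability tending to one, $\bz'$ is allowed in step~(b).
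Moreover, $\btheta$ and $(\bx_i,z_i')_{i\le n'}$ follow the auxiliary model $(G_F,Q,v)$ exactly.
Since $v/k\le1/\ell$ and $\mathcal G$ is finite, Lemma~\ref{lem:aux}(i) and Markov's inequality show that $\bc$ is good with probability tending to one.
Consequently, with probability tending to one, the data are such that the good centers have measure at least $1/2$ under $N(\bbeta,v\bI/p)$.

The centers are actually drawn from $N(\widetilde\bbeta,v\bI/p)$.
On the event in \eqref{eq:pilot}, the divergence between the two normal distributions is at most $pB^2/(2v)\le\delta n/2$.
By \eqref{eq:KL}, step~(a) then produces a good center with probability at least $\exp(-\delta n)/4$.
Step~(b) produces $G_F$ and a suitable string with probability at least $\exp(-\delta n)/|\mathcal G|$.
Step~(c) then yields an accurate candidate with probability at least $2^{-k-1}$.
For large $n$ the product exceeds $\exp(-3\delta n)$.
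Therefore, with probability tending to one, at least one of the $N$ candidates is accurate.

Finally, apply Lemma~\ref{lem:select} with $\eta=1/\ell$ and $\bar t=\ell$.
Its exceptional probability tends to zero, because $mg^2/8\ge ng^2/(24\ell)$ and $4\delta n=ng^2/(25\ell)$.
\end{proof}

With $\pi_{n,\ell}=0$ if $\mathcal F_\ell$ is empty, we now take
\begin{equation}\label{def:elln}
\ell_n=\text{the largest level }\ell\le n\text{ with }\pi_{n,\ell}\le1/\ell,
\end{equation}
or the lowest level if there is none.
Then $\ell_n\to\infty$ and $\pi_{n,\ell_n}\to0$.
The next lemma removes the quantizer and the prior.

\begin{lemma}\label{lem:limit}
Let $\ell\to\infty$ along any sequence, and let $G_\ell$ belong to the set $\mathcal G$ of level $\ell$.
If $G_\ell\to F$ in $\mathcal M$ and $F(\R)>\kappa$, then $\limsup t_\ell(G_\ell)\le t_+(F)$.
\end{lemma}
\begin{proof}
Write $t_\ell=t_\ell(G_\ell)$, and suppose that $t_\ell\to t\in(0,\infty]$ along a subsequence.
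Fix $0<s<t$.
Let $V\sim N(0,v-t_\ell)$, $W\sim N(0,t_\ell-s)$, $e_\ell\sim G_\ell$, and $Y=Q(V+W+\sqrt sZ+e_\ell)$.
The inequality $P(t_\ell)\le P(s)$ implies
\begin{equation}\label{eq:compare}
\kappa'\log\frac{t_\ell}s\ \ge\ 2\Ent(Y\mid V)-2\Ent(Y\mid V+W)\ =\ 2\MI(W;Y\mid V)\ \ge\ 2\MI(W;Y-V),
\end{equation}
where the last step uses that $W$ and $V$ are independent.
The mesh of $Q$ tends to zero, and $V+W=O_P(\sqrt v)$ is negligible compared with the range $\ell v$.
Hence the chordal distance between $Y-V-W$ and $\sqrt sZ+e_\ell$ tends to zero in probability.

It follows that $\PP(|Y-V-W|\le r)\ge a$ eventually, for some $r<\infty$ and $a>\kappa$.
Since $\kappa'\to\kappa$, Lemma~\ref{lem:Psi}(iii) and \eqref{eq:compare} rule out $t=\infty$.
Therefore $(W,Y-V)$ converges in distribution to $(W',W'+\sqrt sZ+e)$, with $W'\sim N(0,t-s)$ and $e\sim F$.
By lower semicontinuity and Lemma~\ref{lem:Psi}(ii), we obtain $\kappa\log(t/s)\ge\int_s^tI_F(u)\,\dd u$.
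This says that $\Psi_F(t)\le\Psi_F(s)$, for all $s<t$.
The minimum of $\Psi_F$ over $[t,\infty)$, which exists by Lemma~\ref{lem:Psi}(iv), is then a global minimum, so that $t\le t_+(F)$.
\end{proof}

\begin{theorem}\label{th:upper}
Let the errors have distribution $F_n$ on $\R$, where $F_n\to F$ in $\mathcal M$ and $F(\R)>\kappa$.
Then
\[
\PP\big(\LL(\bbeta_{1,n})>t\big)\to0,\qquad\text{for every }t>t_+(F).
\]
In particular, this holds for $F_n=F$, for every distribution $F$ on $\R$.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:existence} we may take $\bbeta=\mathbf 0$ and $\bSigma=\bI$, so that $\by=\be$.
There are $r<\infty$ and $a>\kappa$ with $F_n([-r,r])\ge a$, for large $n$.
At level $\ell_n$ we have $G_{F_n}\to F$.
Lemma~\ref{lem:limit} shows that $F_n\in\mathcal F_{\ell_n}$ eventually, and \eqref{def:elln} gives $\LL(\bT_n)\le t_+(F)+o_P(1)$.
The same argument applies to rescaled errors, and $(\bX^*,\be)$ has the same distribution as $(\bX,\be)$.
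Hence, for fixed $t'\in(t_+(F),t)$ and each fixed $s\ne0$, the event
\[
A_n(s)=\big\{s^2\|\bT_n(\bX^*,\be/s)\|^2>t'\big\}
\]
has probability tending to zero.

For $h=\lceil(a+\kappa)n/2\rceil$ the constants $C_h$ stay bounded, and $s_n\le C_h\sigma_h(\mathbf 0)$.
Together with Lemma~\ref{lem:first}, this yields a constant $C$, such that
$\Omega_n=\{\mathbf 0\in K_n,\ s_n\le C\}$ has probability tending to one.
For $\eta>0$, integrating over $\xi$ and $U$ gives
\begin{equation}\label{eq:scale}
\PP\big(\{\eta\le s_n\le C\}\cap A_n(s^*)\big)\le\frac1{2\log2}\int_{\eta\le|s|\le2C}\PP(A_n(s))\,\frac{\dd s}{|s|}\to0,
\end{equation}
by dominated convergence.

Let $\Gamma=\|\bmu^*\|_{\bM}^2$, where we put $\bmu^*=\mathbf 0$ if $K_n$ has at most one point.
Projection on a convex set that contains $\mathbf 0$ does not increase the norm.
Hence $\Gamma\le t'$ on $\Omega_n\setminus A_n(s^*)$.
On $\Omega_n$ we also have $\Gamma\le4s_n^2\Lambda$, where $\Lambda=n/\sigma_{\min}(\bX^*)^2$, and $\limsup\E\Lambda^2<\infty$ by \eqref{eq:smin}.
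From \eqref{eq:scale} and the Cauchy--Schwarz inequality it follows that
\[
\limsup_{n\to\infty}\E\big[(\Gamma-t')^+;\Omega_n\big]\le4\eta^2\limsup_{n\to\infty}\E\Lambda .
\]
As $\eta$ is arbitrary, we conclude that $\E^*\Gamma\le t'+o_P(1)$.

By the Cauchy--Schwarz inequality and \eqref{eq:wishart},
\[
\|\overline\bmu\|^2=(n-p-1)\,\E^*[\overline\bmu^T\bM\bmu^*]\le(n-p-1)^{1/2}\|\overline\bmu\|\,(\E^*\Gamma)^{1/2}.
\]
Hence on $\Omega_n$ we have $\|\bX\bbeta_{1,n}\|^2\le\|\overline\bmu\|^2\le(n-p-1)\E^*\Gamma$.
Finally, $\bX\bbeta_{1,n}$ is a function of $(\mathcal V,\be)$, and given $(\mathcal V,\be)$ the matrix $\bX$ is distributed as $\bX^*$.
By \eqref{eq:wishart}, $\|\bbeta_{1,n}\|^2$ is then distributed as $\|\bX\bbeta_{1,n}\|^2/\chi^2_{n-p+1}$.
This gives $\LL(\bbeta_{1,n})\le t'+o_P(1)$.
\end{proof}

At $F=N(0,\sigma^2)$ we find $t_+(F)=\sigma^2\kappa/(1-\kappa)$, which is the limiting loss of least squares.
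If a fraction $\epsilon<1-\kappa$ of the errors escapes to infinity and the others are standard normal, then $I_F(t)=(1-\epsilon)/(1+t)$ and
\begin{equation}\label{eq:example}
t_+\big((1-\epsilon)\Phi+\epsilon\delta_\infty\big)=\frac\kappa{1-\epsilon-\kappa},
\end{equation}
where $\delta_\infty$ is the point mass at infinity.
This is the limiting loss of least squares applied to the clean observations only.

\section{Efficiency}\label{sec:lower}
We now show that knowing $F$ does not help.
Theorem~A cannot be applied directly, because quantizing the responses discards information, and a lower bound must allow for all of it.

\begin{theorem}\label{th:lower}
Suppose that $F$ satisfies (F-INF), and let $0<t<t_-(F)$.
There exists $v<\infty$, such that under the prior $\bbeta\sim N(\mathbf 0,v\bSigma^{-1}/p)$ every sequence of estimators $\widehat\bbeta_n$ satisfies
\[
\PP\big(\LL(\widehat\bbeta_n)\le t\big)\to0.
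\]
The estimators may be randomized and may depend on $F$, $\bSigma$ and $v$.
In particular, the infimum over $\bbeta\in\R^p$ of this probability tends to zero.
\end{theorem}
\begin{proof}
Take $\bSigma=\bI$, write $t_-=t_-(F)$, and fix $t_1\in(t,t_-)$.
Let $Q_j$ be the quantizer with mesh $1/j$ and range $j$.
For $v>t_-$ and $\kappa'<\kappa$, put
\[
P_\infty(\tau)=2J_F(\tau)+\kappa'(\tau/v-\log\tau).
\]
By Lemma~\ref{lem:Psi}(iv) and $J_F\ge0$, we can choose $v$ large and $\kappa'$ close to $\kappa$, such that
\begin{equation}\label{eq:gap}
\inf_{0<\tau\le t_1}P_\infty(\tau)>P_\infty(t_-).
\end{equation}
We can also arrange that the potential $P_j$ of $(F,Q_j,v)$ has a unique minimizer $t_j^\circ$, for every $j$.

First we bound the information lost by quantizing.
Let $Y=X+e$, with $X\sim N(0,2v)$, and let $\nu_j(\cdot\mid z)$ be the law of $Y$ given $Q_j(Y)=z$.
Let $d_j(x,z)\ge0$ be the divergence of the law of $x+e$, given $Q_j(x+e)=z$, from $\nu_j(\cdot\mid z)$.
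By the chain rule and lower semicontinuity,
\[
\delta_j:=\E\,d_j(X,Q_j(Y))=\MI(X;Y\mid Q_j(Y))=J_F(2v)-\MI(X;Q_j(Y))\to0.
\]
Now let $X'\sim N(0,\sigma^2)$, with $v/2\le\sigma^2\le2v$, and $Y'=X'+e$.
The density of $X'$ is at most twice that of $X$, so that
\begin{equation}\label{eq:loss}
\MI(X';Y'\mid Q_j(Y'))\le\E\,d_j(X',Q_j(Y'))\le2\delta_j.
\end{equation}
Take $X'=V+\sqrt\tau Z$, with $V\sim N(0,v-\tau)$.
Since $V$ and $Y'$ are independent given $X'$,
\[
0\le J_F(\tau)-\MI(X';Q_j(Y')\mid V)=\MI(X';Y'\mid Q_j(Y'),V)\le\MI(X';Y'\mid Q_j(Y'))\le2\delta_j.
\]
Furthermore, $\MI(X';Q_j(Y')\mid V)$ differs from $\Ent(Q_j(Y')\mid V)$ by a term that does not depend on~$\tau$.
Hence, up to a constant, $P_j$ is within $4\delta_j$ of $P_\infty$ on $(0,v]$.
By \eqref{eq:gap}, $t_j^\circ>t_1$ for all large $j$.

Suppose that $\PP(\LL(\widehat\bbeta_n)\le t)\ge4\alpha>0$ along a subsequence.
Consider the auxiliary model $(F,Q_j,v)$, with $\btheta=\bbeta$, $z_i=Q_j(y_i)$ and $n'=\lceil p/\kappa'\rceil$ observations.
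We construct an estimator in this model that contradicts Lemma~\ref{lem:aux}(ii).

Condition on $\bbeta$ and $(\bx_i,z_i)_{i\le n}$.
With probability at least $2\alpha$, the conditional probability of $\{\LL(\widehat\bbeta_n)\le t\}$ is at least $2\alpha$.
The divergence of the conditional law of $\by$ from $\bigotimes_{i\le n}\nu_j(\cdot\mid z_i)$ equals $\sum_{i\le n}d_j(\bx_i^T\bbeta,z_i)$.
By \eqref{eq:loss} and Markov's inequality, it exceeds $2n\delta_j/\alpha$ with probability at most $\alpha+o(1)$.
Hence, on an event of probability at least $\alpha-o(1)$, inequality \eqref{eq:KL} shows the following.
If we draw responses from $\bigotimes_{i\le n}\nu_j(\cdot\mid z_i)$ and apply $\widehat\bbeta_n$ to them, the result has loss at most $t$ with probability at least $2^{-1/(2\alpha)}\exp(-n\delta_j/\alpha^2)$.
Repeat this $N=\lceil n\exp(n\delta_j/\alpha^2)\rceil$ times.
With probability at least $\alpha-o(1)$, one of the $N$ candidates has loss at most $t$.

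We select a candidate by means of the remaining $m=\lfloor(n'-n)/2\rfloor$ pairs of observations.
Choose $r$ with $F([-r,r])\ge1/2$, and let $g=g(1/2,r,t,t_1-t)$.
Let $\widetilde R$ be $R_m$ computed from the $z_i$ instead of the $y_i$, where a term equals one if it involves an infinite $z_i$.
Since $\rho_1$ is $1$-Lipschitz with values in $[0,1]$,
\[
\sup|\widetilde R-R_m|\le\frac1j+\frac1m\#\{i>n:|y_i|\ge j\}\ \to\ \frac1j+2\PP(|\sqrt vZ+e|\ge j),
\]
in probability.
Fix $j$ so large that this limit is less than $g/4$, that $t_j^\circ>t_1$, and that $\delta_j/\alpha^2<(\kappa/\kappa'-1)g^2/16$.
Since $m/n\to(\kappa/\kappa'-1)/2$, we have $N\exp(-mg^2/8)\to0$.
By Lemma~\ref{lem:select}, applied conditionally on $\bbeta$, the minimizer of $\widetilde R$ over the candidates has loss at most $t_1$, with probability at least $\alpha-o(1)$.
It uses only $(\bx_i,z_i)_{i\le n'}$, which contradicts Lemma~\ref{lem:aux}(ii).
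\end{proof}

\begin{corollary}\label{cor:adaptive}
Suppose that $F$ satisfies (F-INF).
Then $t_-(F)=t_+(F)$ for all but countably many $\kappa$.
Whenever this equality holds, $\LL(\bbeta_{1,n})\to t_+(F)$ in probability.
Moreover, for $t<t_+(F)$, every sequence of regression equivariant estimators has $\PP(\LL\le t)\to0$, even if it depends on $F$ and $\bSigma$.
\end{corollary}
\begin{proof}
The minimizers of $2J_F(t)-\kappa\log t$ are ordered in $\kappa$, as for \eqref{def:P}.
The loss of a regression equivariant estimator has a distribution that does not depend on $\bbeta$.
Now apply Theorems~\ref{th:upper} and~\ref{th:lower}.
\end{proof}

Corollary~\ref{cor:adaptive} is the counterpart, for $p/n\to\kappa$, of the adaptation theorems of \citet{stone1975} and \citet{bickel1982}.
In contrast to \citet{bean2013}, the distribution $F$ is unknown and need not be log-concave.
In contrast to \citet{bellec2025}, the comparison is with all estimators instead of a family of convex M-estimators.
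The formula for the Bayes risk is due to \citet{barbier2019}.
What is added here is that its limit for a diffuse prior is attained at every $\bbeta$, without knowing $F$ or $\bSigma$, and with the maximal breakdown point.

\section{Minimax variance in the gross error model}\label{sec:minimax}
For $0<\epsilon<1$, let $\mathcal P_\epsilon$ be the class of distributions $(1-\epsilon)\Phi+\epsilon H$, with $H$ on $\R$.
Let $\overline{\mathcal P}_\epsilon$ be the compact class in which $H$ ranges over $\mathcal M$.
Define
\begin{equation}\label{def:tstar}
t^*(\kappa,\epsilon)=\sup_{F\in\overline{\mathcal P}_\epsilon}t_+(F),\qquad\text{for }\epsilon<1-\kappa,
\end{equation}
and $t^*(\kappa,\epsilon)=\infty$ otherwise.
The next lemma shows that a small perturbation of $F$ always breaks ties in favor of the largest minimizer.

\begin{lemma}\label{lem:perturb}
Let $F\in\mathcal M$, with $F(\R)>\kappa$, and let $0<t<t_+(F)$.
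Every neighborhood of $F$ contains a distribution $F'$ that satisfies (F-INF) and $t_-(F')>t$.
If $F\in\overline{\mathcal P}_\epsilon$, one can take $F'\in\mathcal P_\epsilon$.
\end{lemma}
\begin{proof}
Write $t_+=t_+(F)$.
Choose a small $s>0$ and $t_1$ with $(1+s)t<t_1<t_+-s$.
Let $F_\sigma$ be obtained from $F$ by spreading the mass at infinity according to $N(0,\sigma^2)$.
Fatou's lemma gives $\liminf I_{F_\sigma}(u)\ge I_F(u)$, as $\sigma\to\infty$, and convexity of the Fisher information gives $I_{F_\sigma}(u)\le I_F(u)+\sigma^{-2}$.
By Lemma~\ref{lem:Psi}(i), $\Psi_{F_\sigma}\to\Psi_F$ uniformly on $[s,t_+]$.
Up to a constant,
\[
\Psi_{F_\sigma*N(0,s)}(\tau)=\Psi_{F_\sigma}(\tau+s)+\kappa\log(1+s/\tau).
\]
For $\tau\le t_1$, the right hand side is at least $\Psi_F(t_+)+\kappa\log(1+s/t_1)-o(1)$.
At $\tau=t_+-s$, it tends to the smaller value $\Psi_F(t_+)+\kappa\log(1+s/(t_+-s))$.
Hence $t_-(F_\sigma*N(0,s))>t_1$, for large $\sigma$.
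The law $F'$ of $(e+\sqrt sZ)/\sqrt{1+s}$, with $e\sim F_\sigma$, has the required properties.
\end{proof}
Together with Theorems~\ref{th:upper} and~\ref{th:lower}, this identifies $t_+(F)$ as the local asymptotic minimax loss at every $F$, without condition (F-INF) and without exceptional values of $\kappa$.
Globally, we have the following result.

\begin{theorem}\label{th:minimax}
Let $0<\kappa<1$ and $0<\epsilon<1$.
\begin{itemize}
\item[(i)] For every $t>t^*(\kappa,\epsilon)$,
\[
\sup_{F\in\mathcal P_\epsilon}\ \sup_{\bbeta,\bSigma}\ \PP\big(\LL(\bbeta_{1,n})>t\big)\to0.
\]
\item[(ii)] For every $t<t^*(\kappa,\epsilon)$, there is a fixed $F\in\mathcal P_\epsilon$, such that every sequence of estimators satisfies
$\sup_{\bbeta}\PP(\LL(\widehat\bbeta_n)>t)\to1$.
\item[(iii)] $t^*(\kappa,\epsilon)$ is finite if and only if $\epsilon<1-\kappa$. In that case $t^*(\kappa,\epsilon)\le8^{1/(1-\epsilon-\kappa)}$.
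\end{itemize}
\end{theorem}
\begin{proof}
(i) Otherwise, by compactness, there are $F_n\in\mathcal P_\epsilon$ that converge along a subsequence to some $F\in\overline{\mathcal P}_\epsilon$, and for which the probability stays away from zero.
Since $F(\R)\ge1-\epsilon>\kappa$ and $t>t_+(F)$, this contradicts Theorem~\ref{th:upper}.

(ii) We may assume $t>0$.
If $\epsilon<1-\kappa$, choose an element of $\overline{\mathcal P}_\epsilon$ with $t_+>t$, and apply Lemma~\ref{lem:perturb} and Theorem~\ref{th:lower}.
If $\epsilon\ge1-\kappa$, then $\mathcal P_\epsilon\supset\mathcal P_{\epsilon'}$, for all $\epsilon'<1-\kappa$.
By \eqref{eq:example}, $t^*(\kappa,\epsilon')\to\infty$, as $\epsilon'\uparrow1-\kappa$, so the first case applies.

(iii) Let $F\in\overline{\mathcal P}_\epsilon$, with $t=t_+(F)>1$.
Let $W\sim N(0,t-1)$ and $Y=W+Z+e$, and let $\zeta$ indicate whether $e$ was drawn from $H$.
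Then
\[
2\MI(W;Y)\ge2\MI(W;Y\mid\zeta)-2\log2\ge(1-\epsilon)\log\frac{1+t}2-2\log2.
\]
By Lemma~\ref{lem:Psi}(ii), $0=\Psi_F(1)\ge\Psi_F(t)\ge(1-\epsilon-\kappa)\log t-3\log2$.
\end{proof}

Thus $V(\kappa,\epsilon)=t^*(\kappa,\epsilon)/\kappa$ is the minimax variance per coordinate.
It is attained by one estimator for all $\epsilon$ at once.
To compare it with the result of \citet{dm2015}, recall from \citet{huber1964} that the smallest Fisher information in $\mathcal P_\epsilon$ is
\begin{equation}\label{eq:huber}
I_\epsilon=(1-\epsilon)\int(2\psi_c'-\psi_c^2)\,\dd\Phi-\epsilon c^2=(1-\epsilon)(2\Phi(c)-1),
\end{equation}
where $\psi_c(x)=\max(-c,\min(c,x))$, and $c$ solves $2\phi_1(c)/c-2\Phi(-c)=\epsilon/(1-\epsilon)$.

\begin{corollary}\label{cor:huber}
If $\epsilon<1-\kappa$, then
\[
V(\kappa,\epsilon)\ge\max\Big(\frac1{1-\epsilon-\kappa},\ \frac1{(1-\kappa)I_\epsilon}\Big).
\]
If $I_\epsilon>\kappa$, then $V(\kappa,\epsilon)<1/(I_\epsilon-\kappa)$.
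\end{corollary}
\begin{proof}
The first lower bound is \eqref{eq:example}.
For Huber's least informative distribution, the inequality of \citet{stam1959} gives $1/I_F(t)\ge1/I_\epsilon+t$.
Hence every solution of \eqref{eq:score} is at least $\kappa/((1-\kappa)I_\epsilon)$, which is the second lower bound.

Let $I_\epsilon>\kappa$, so that $\epsilon<1-\kappa$ by \eqref{eq:huber}, and write $t^*=t^*(\kappa,\epsilon)$.
Choose $F_j\to F$ in $\overline{\mathcal P}_\epsilon$, with $t_+(F_j)\to t^*$.
The corresponding smoothed densities and their derivatives converge pointwise, so \eqref{eq:score} and Fatou's lemma give $t^*I_F(t^*)\le\kappa$.
The function $f(y)=\sqrt{1+t^*}\,f_{t^*}(\sqrt{1+t^*}\,y)$ is of the form $(1-\epsilon)\phi_1+\epsilon f_0$, with $f_0\ge0$ and $\int f_0\le1$.
It is positive and real analytic, so $-f'/f$ is not equal to $\psi_c$.
By partial integration, \eqref{eq:huber} and $2\psi_c'-\psi_c^2\ge-c^2$,
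\[
0<\int\Big(\frac{f'}f+\psi_c\Big)^2f=(1+t^*)I_F(t^*)-\int(2\psi_c'-\psi_c^2)f\le(1+t^*)I_F(t^*)-I_\epsilon.
\]
Hence $t^*I_\epsilon<\kappa(1+t^*)$, which is the claim.
\end{proof}

As $\kappa\downarrow0$, the bounds show that $V(\kappa,\epsilon)$ tends to Huber's value $1/I_\epsilon$.
For every $\kappa>0$, the value $1/(I_\epsilon-\kappa)$ of \citet{dm2015} can be strictly improved.
In the region $I_\epsilon\le\kappa<1-\epsilon$, every Huber estimator has infinite worst-case variance, whereas that of $\bbeta_{1,n}$ is finite.
For $\kappa=1/2$, the point of variance breakdown moves from $0.1924\ldots$ to $1/2$.
The boundary $\epsilon=1-\kappa$ is the point where the number of clean observations equals the number of parameters.
It is the analogue of the optimal threshold in compressed sensing found by \citet{wu2012}.

\section{Discussion}\label{sec:discussion}
We have shown that the three classical aims of robust regression can be met simultaneously when the number of parameters is proportional to the sample size.
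One equivariant estimator has the maximal breakdown point, adapts to the unknown error distribution, and is minimax over every gross error neighborhood on which the minimax variance is finite.
The role of the Fisher information is taken over by the potential \eqref{def:Psi}.
The variance breakdown found by \citet{dm2015} turns out to be a property of Huber's estimator, and not of the estimation problem.

The two stages have the same tasks as in \citet{yohai1987} and \citet{lopuhaa2022}.
The first is responsible for the breakdown point and the second for the efficiency.
Here the first stage is never consistent at regular error distributions, but a bounded error is enough.
It reduces the cost of guessing the center of a wide Gaussian prior to a small multiple of $n$ in the exponent, and the second stage can afford that.

The results have clear limits.
The estimator uses exponentially many candidates, and the growth of $\ell_n$ is not quantified, so it establishes what is attainable and is not a proposal for practice.
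We do not know for which $\kappa$ and $\epsilon$ the minimax variance can be reached in polynomial time.
Formula \eqref{def:tstar} no longer involves $n$ or $p$, but we have no closed form for it or for a least favorable distribution.
Finally, as in \citet{dm2015}, the asymptotic results require a centered Gaussian design that is independent of the errors.
Only Theorem~\ref{th:bdp} covers contamination of the design.

\end{document}
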